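# Positive truth without stopping conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Łełyk and Wcisło proved that every model of positive compositional truth with internal induction carries a fully inductive truth predicate for standard formulas. We give a short, self-contained proof. It replaces their disjunctions with stopping conditions by the iteration of a single positive formula. The same two lemmas show that internal induction for total formulas forces recursive saturation in nonstandard models, where their argument gave short recursive saturation.

## 1. Results and previous work

Let $M\models\mathrm{PA}$, with standard cut $\omega$. *Sentences*, *closed terms* and *$M$-formulas* are the arithmetical ones in the sense of $M$, and are identified with their codes. The logical symbols are $\neg,\vee,\exists$, with $\wedge,\forall$ defined by De Morgan duality. We write $\underline a$ for the numeral of $a$ and $t^\circ$ for the value of a closed term $t$.

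The theory $\mathrm{PT}^-$ adds to PA the following seven clauses, which we call (PT):

$$
\begin{array}{ll}
T(s=t)\leftrightarrow s^\circ=t^\circ, & T(\neg\, s=t)\leftrightarrow s^\circ\ne t^\circ,\\[2pt]
T(\varphi\vee\psi)\leftrightarrow T\varphi\vee T\psi, & T\neg(\varphi\vee\psi)\leftrightarrow T\neg\varphi\wedge T\neg\psi,\\[2pt]
T\exists w\,\varphi\leftrightarrow\exists a\,T\varphi(\underline a),\qquad & T\neg\exists w\,\varphi\leftrightarrow\forall a\,T\neg\varphi(\underline a),\\[2pt]
T\neg\neg\varphi\leftrightarrow T\varphi.
\end{array}
$$

It also has the regularity axiom $s^\circ=t^\circ\to(T\varphi(s)\leftrightarrow T\varphi(t))$, which our proofs of Theorems 1 and 2 do not use.

For an $M$-formula $\xi$ with at most one free variable, put
$$[\xi]_T=\{a\in M:\xi(\underline a)\in T\}.$$
*Internal induction*, INT, says that if $[\xi]_T$ contains $0$ and is closed under successor, then $[\xi]_T=M$. The axiom $\mathrm{INT}_{\rm tot}$ says this only for *total* $\xi$, meaning that $[\xi]_T\cup[\neg\xi]_T=M$.

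A structure $(M,S)$ is a model of UTB if it satisfies full induction in the language with $S$, and
$$\varphi(\bar t)\in S\iff M\models\varphi(\bar t^{\,\circ})$$
for every standard arithmetical formula $\varphi(\bar x)$ and all closed terms $\bar t$ of $M$.

The main theorem is the following.

**Theorem 1** (Łełyk–Wcisło [8, Theorem 20]). *If $(M,T)\models\mathrm{PT}^-+\mathrm{INT}$, then $(M,S)\models\mathrm{UTB}$ for some $S$ definable with parameters in $(M,T)$.*

Our method also gives:

**Theorem 2.** *If $(M,T)\models\mathrm{PT}^-+\mathrm{INT}_{\rm tot}$ and $M$ is nonstandard, then $M$ is recursively saturated.*

Neither theorem assumes that $M$ is countable.

### Previous work

The only earlier proof of Theorem 1 that I know is the one in [8]. It uses *disjunctions with stopping conditions*, a device of Smith [11] developed in [2]. It builds a case distinction of nonstandard length over an enumeration of all formulas, with extra variables for a sequence of terms and a cut-off. The verification takes six lemmas, one of them imported from [2].

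Kossak and Wcisło [6] simplified the proof of the analogous theorem [7] for classical compositional truth. Their proof combines stopping conditions with a rank argument. It uses the axiom $T\neg\varphi\leftrightarrow\neg T\varphi$, which $\mathrm{PT}^-$ lacks.

Under the hypotheses of Theorem 2, Cieśliński, Łełyk and Wcisło [2] showed that $M$ is not prime. Then [8, Theorem 11] showed that $M$ is short recursively saturated, that is, it realizes its bounded recursive types. Full recursive saturation is left open in [8, §2]. Numbering and comparisons refer to the arXiv text of [8]; I have not seen the journal version.

### What is new

From [8] we keep the plan of finding a nonstandard formula that is correct on standard sentences and truncating by overspill. We remove the two technical components of that proof.

1. **The stopping conditions.** Our formula is obtained by iterating the right-hand sides of (PT). It is evaluated by the same substitution lemma that is needed anyway to apply INT. So the stopping-condition lemma disappears, along with the enumeration, the term sequences and the built-in cut-off.
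2. **Commuting $T$ with negation.** In [8], totality, consistency and commutation with $T$ are propagated together through all formulas built from the truth definition. We substitute only into positive formulas, where commutation holds unconditionally. Negation is handled outside $T$, by ordinary negation normal form.

Sections 2 and 3 prove Theorem 1 using nothing beyond the arithmetization of syntax. Section 4 derives Theorem 2 from the same lemmas.

The formula we use is the usual partial truth definition with a nonstandard index. Such formulas appear for other purposes in [3] and [9]. The point here is that (PT) alone makes them correct on sentences of standard complexity.

## 2. Two lemmas

Fix a variable $v$ and a new unary predicate $P$. A *positive formula* is a standard formula built by $\wedge,\vee,\exists,\forall$ from equations, negated equations, and atoms $P(y)$, where $y$ is a variable other than $v$.

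When writing positive formulas we may use arbitrary arithmetical subformulas, by pushing their negations inward. We may also use $P(g(\bar x))$ for a definable function $g$, as an abbreviation of $\exists y\,(y=g(\bar x)\wedge P(y))$.

Let $\eta$ be positive, and let $\xi$ be an $M$-formula with at most $v$ free. Define $\eta^\xi$ by replacing each atom $P(y)$ in $\eta$ with
$$\exists v\,(v=y\wedge\xi).$$
This is an $M$-formula with the same free variables as $\eta$. Substituting numerals for these variables leaves the copies of $\xi$ untouched.

**Lemma 3.** *If $T$ satisfies (PT), then for all $\bar a\in M$,*
$$\eta^\xi(\underline{\bar a})\in T\iff (M,[\xi]_T)\models\eta(\bar a).$$

*Proof.* Use external induction on the standard formula $\eta$. By (PT), $T$ is correct on equations and negated equations, and commutes with $\vee$ and $\exists$. The right-hand column and the double negation clause show that it also commutes with $\wedge$ and $\forall$. Finally, $\exists v\,(v=\underline a\wedge\xi)\in T$ if and only if some $d$ satisfies $d=a$ and $\xi(\underline d)\in T$. This says that $a\in[\xi]_T$. ∎

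The *size* $|\varphi|$ is the number of occurrences of $\neg,\vee,\exists$ in $\varphi$. Call a sentence *finite* if its size is standard; its terms may be nonstandard.

A finite sentence is *true* or *false* in the ordinary sense: evaluate equations by $t\mapsto t^\circ$, and apply Tarski's clauses by external recursion on size, instantiating quantifiers by numerals. In particular, if $\varphi$ is standard and $\bar t$ are closed terms, then $\varphi(\bar t)$ is finite, and it is true exactly when $M\models\varphi(\bar t^{\,\circ})$.

A set is *correct* on a finite sentence if it contains that sentence exactly when the sentence is true.

**Lemma 4.** *Let $M$ be nonstandard. There is an $M$-formula $\tau(v)$ such that, for every $T$ satisfying (PT), the set $[\tau]_T$ is correct on all finite sentences.*

*Proof.* Every sentence has exactly one of the seven forms on the left-hand sides of (PT). Let $\Gamma(v)$ be the positive formula

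> $v$ is a sentence of one of the seven forms, and the corresponding right-hand side holds with $P$ in place of $T$.

For $Y\subseteq M$, write $\Gamma(Y)=\{a:(M,Y)\models\Gamma(a)\}$. Ordinary truth obeys the seven clauses on finite sentences, and each right-hand side consults only sentences of smaller size. So for $n\in\omega$:

$$Y\text{ is correct on sizes}<n\quad\Longrightarrow\quad\Gamma(Y)\text{ is correct on sizes}<n+1.\tag{1}$$

By primitive recursion on codes in $M$, define $M$-formulas with only $v$ free:
$$\tau_0:=(v=v),\qquad \tau_{i+1}:=\Gamma^{\tau_i}.$$
Lemma 3 gives $[\tau_{i+1}]_T=\Gamma([\tau_i]_T)$ for every $i\in M$.

We show by external induction on $n\in\omega$ that $[\tau_i]_T$ is correct on sizes $<n$ for *all* nonstandard $i$. For $n=0$ there is nothing to prove. The step follows from (1), because $i-1$ is nonstandard whenever $i$ is.

So we may take $\tau=\tau_c$ for any nonstandard $c$. ∎

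## 3. Proof of Theorem 1

If $M$ is standard, then $T$ agrees with ordinary truth and induction is automatic, so take $S=T$.

Let $M$ be nonstandard and put $X=[\tau]_T$. Call a subset of $M$ *positive* if a positive formula with parameters defines it in $(M,X)$. By Lemma 3, with numerals substituted for the parameters, every positive set has the form $[\xi]_T$. So INT gives:

$$\text{a positive set that contains }0\text{ and is closed under successor equals }M.\tag{2}$$

Thus $\omega$ is not positive. Neither is $M\setminus\omega$. Otherwise, for nonstandard $c$, the set $\{x:\exists y\in M\setminus\omega\ (x+y=c)\}$ would be positive. But this set contains $0$, is closed under successor, and omits $c$.

With $\varphi$ ranging over sentences, consider the positive sets
$$
\begin{aligned}
A&=\{b:\text{ every }\varphi\text{ of size}\le b\text{ has }\varphi\in X\text{ or }(\neg\varphi)\in X\},\\
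B&=\{b:\text{ some }\varphi\text{ of size}\le b\text{ has }\varphi\in X\text{ and }(\neg\varphi)\in X\}.
\end{aligned}
$$
Both $A$ and $M\setminus B$ are initial segments of $M$. They contain $\omega$ by Lemma 4, and neither equals $\omega$ by the preceding paragraph. So there is a nonstandard $b\in A\setminus B$.

Let $D$ be the $M$-definable set of sentences of size at most $b$, and put
$$S=D\cap X.$$
Since $D$ contains all finite sentences, Lemma 4 shows that $S$ satisfies the biconditionals of UTB.

For $\varphi\in D$, exactly one of $\varphi$ and $\neg\varphi$ lies in $X$. Hence
$$M\setminus S=(M\setminus D)\cup\{\varphi\in D:(\neg\varphi)\in X\}.$$
So both $S$ and its complement are positive.

Given any formula of the language of $(M,S)$, push its negations to the atoms, and replace $S$ and $\neg S$ by their positive definitions. This shows that every subset of $M$ definable with parameters in $(M,S)$ is positive. By (2), $(M,S)$ satisfies full induction. ∎

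## 4. Proof of Theorem 2

We use the familiar overspill argument for recursive saturation (see [5]). Cantini's duality [1] supplies the totality needed to run it.

Suppose that a recursive type $\{\varphi_i(x,\bar a):i\in\omega\}$ is finitely satisfiable but omitted in $M$. Recursive functions are representable in PA, so there is an $M$-definable function $f$ such that $f(i,d)$ is the sentence $\varphi_i(\underline d,\underline{\bar a})$ for all $i\in\omega$ and $d\in M$. Consider the positive formula
$$\eta(n):=\exists x\ \forall i<n\ P(f(i,x)).$$

If $X$ is correct on all finite sentences, then $\eta$ defines $\omega$ in $(M,X)$. Indeed, finite satisfiability gives a witness for each standard $n$, while a witness for a nonstandard $n$ would realize the type.

Let $\theta$ be $\eta^\tau$, with numerals substituted for the parameters. By Lemmas 3 and 4,
$$[\theta]_U=\omega\quad\text{for every }U\subseteq M\text{ satisfying (PT)}.\tag{3}$$

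Now consider the dual set of sentences $T^d=\{\varphi:(\neg\varphi)\notin T\}$. It also satisfies (PT). To see this, note that $(\neg\varphi)\in T^d$ if and only if $\varphi\notin T$. So in each of the first three rows of (PT), either clause for $T^d$ follows by negating both sides of the other clause for $T$. The last clause for $T^d$ follows from the last clause for $T$, applied to $\neg\varphi$.

Applying (3) to $T$ and to $T^d$ gives
$$[\theta]_T=\omega,\qquad [\neg\theta]_T=M\setminus[\theta]_{T^d}=M\setminus\omega.$$
Thus $\theta$ is total and violates induction, contradicting $\mathrm{INT}_{\rm tot}$. ∎

The standard model is trivially short recursively saturated, so Theorem 2 implies [8, Theorem 11].

## 5. Consequences

Only this section uses outside results. They are the same two that [8] uses to separate the theories.

* Every recursively saturated model of PA expands to a model of $\mathrm{PT}^-+\mathrm{INT}_{\rm tot}$ [2, Theorem 3.3].
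* There is a recursively saturated $M\models\mathrm{PA}$ that is *rather classless*: if $Y\subseteq M$ and $Y\cap[0,a)$ is coded in $M$ for every $a$, then $Y$ is definable in $M$ with parameters. Kaufmann [4] proved this assuming $\diamondsuit$, and Shelah [10] removed the assumption.

**Corollary 5.**

(a) *A nonstandard model of PA expands to $\mathrm{PT}^-+\mathrm{INT}_{\rm tot}$ if and only if it is recursively saturated.*

(b) ([8, §3]) *Some model of PA expands to $\mathrm{PT}^-+\mathrm{INT}_{\rm tot}$ but not to $\mathrm{PT}^-+\mathrm{INT}$. Hence the first theory cannot define a truth predicate satisfying the second.*

*Proof.* Part (a) combines Theorem 2 with the first quoted result.

For (b), let $M$ be recursively saturated and rather classless. It expands to the first theory by (a). If it expanded to the second, Theorem 1 would give $(M,S)\models\mathrm{UTB}$. By induction in $(M,S)$, every set $S\cap[0,a)$ is coded. So $S$ is defined by some arithmetical formula $\sigma(x,p)$.

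This contradicts Tarski's theorem. Explicitly, let $\delta(y,z)$ say that $\sigma(\cdot,z)$ fails for the result of substituting $\underline y,\underline z$ into the formula coded by $y$. The UTB biconditional for $\delta$ then fails at $y=\ulcorner\delta\urcorner$, $z=p$. ∎

**Remark.** For completeness, we also verify [8, Theorem 34], with essentially the construction given there. It says that every $M\models\mathrm{PA}$ expands to $\mathrm{WPT}^-+\mathrm{INT}$. Here $\mathrm{WPT}^-$ is $\mathrm{PT}^-$ with the right-hand sides for $\varphi\vee\psi$ and $\exists w\,\varphi$ also requiring the immediate subformulas to be total.

Let $W$ be the set of true finite sentences. A formula is total for $W$ exactly when its size is standard. So the clauses hold for finite sentences, and both sides fail for all other sentences. Regularity follows by external induction on size. If $0\in[\xi]_W$, then $\xi$ has some standard size $n$, and (1) gives
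$$[\xi]_W=\{a:\xi(\underline a)\in\Gamma^{n+1}(\varnothing)\}.$$
This set is definable in $M$, so INT holds.
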